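\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\SL}{\mathbf{S}_L}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{Characteristic Lines Method for Scattering of Radial Energy Sub-critical Wave Equation\footnote{MSC classes: 35L71, 35L05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of R.~Shen: for $3<p<5$, a radial solution of $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$ scatters in every Sobolev space between the critical space and the energy space, if its initial energy with weight $(1+|x|)^\kappa$ is finite for some $\kappa>\frac{3(5-p)}{p+3}$. We integrate one multiplier inequality, and then apply the Cauchy--Schwarz inequality once along each family of characteristic lines. Once the finite-energy solution is given, no Strichartz estimate, fractional chain rule or small data theory is needed. The proof works for all $\kappa>\frac{5-p}{p-1}$.
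\end{abstract}

\section{Introduction}

Let $3<p<5$. The subject of this note is the long time behaviour of real-valued radial solutions to
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = - |u|^{p-1}u, & (x,t) \in \Rm^3 \times \Rm; \\
 (u,u_t)|_{t=0} = (u_0,u_1). & \end{array}\right.\quad (CP1)
\]
The scaling of the equation preserves the norm of $\dot H^{s_p}\times\dot H^{s_p-1}(\Rm^3)$, where $s_p=\frac32-\frac2{p-1}\in(\frac12,1)$. We measure the decay of the data by the weighted energy
\[
 E_\kappa=\int_{\Rm^3}(1+|x|)^\kappa\left(\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac1{p+1}|u_0|^{p+1}\right)dx .
\]
The only fact about (CP1) that we take for granted is the classical existence theorem (see \cite{gv}, or Section 2.2 of \cite{shen17}). It says that if $E_0<\infty$, then there is a unique $u$ with
\begin{equation}\label{class}
 (u,u_t)\in C(\Rm;\dot H^1\times L^2(\Rm^3)),\qquad |u|^{p-1}u\in L^1_{\rm loc}(\Rm;L^2(\Rm^3))
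\end{equation}
which solves (CP1) in the sense of Duhamel's formula. It is radial if the data are. Two lines of work on the scattering of such solutions are relevant here.

\paragraph{Data with a finite weighted energy} The conformal conservation law handles the weight $\kappa=2$, see \cite{conformal}. Any $\kappa>1$ is enough, as shown by Shen \cite{shen17} for radial data and by Yang \cite{yang} in general. The following results of Shen go below $\kappa=1$.
\begin{itemize}
 \item For radial data and $\kappa>\frac{3(5-p)}{p+3}$, scattering holds in $\dot H^s\times\dot H^{s-1}$ for all $s\in[s_p,1]$. This is the main theorem of \cite{shen18}, and the one we reprove. The original proof first shows that $u\in L^{2(p-1)}(\Rm\times\Rm^3)$. For this it combines the Morawetz inequality of Perthame and Vega \cite{pv}, with its exact constant, a weighted energy estimate outside the light cone, and a radial point-wise bound. It then applies Proposition 3.8 of \cite{shen17}, which turns this space-time bound into scattering. That criterion is proved by Strichartz estimates at two levels of regularity, persistence of $\dot H^{s_p}$ regularity, and the fractional chain rule.
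 \item Without symmetry, the same conclusion holds in the smaller range $\kappa>\frac{5-p}2$, see \cite{shennonradial}.
 \item For radial data, scattering in the energy space alone holds if $\kappa>\frac{5-p}{p+1}$, see \cite{shendist}, and also at the endpoint, see \cite{sheninward}. These two papers develop a theory of inward and outward energy.
\end{itemize}

\paragraph{Data in the critical space} Dodson \cite{dodson} proved global existence and scattering in $\dot H^{s_p}\times\dot H^{s_p-1}$ for all radial data in that space, by Fourier truncation and hyperbolic coordinates. Du and Liu \cite{duliu} recently extended this to inverse-square potentials. Together with the criterion above, Dodson's theorem implies that of \cite{shen18}, but its proof is much harder.

\paragraph{Main Result} We prove the following statement directly from \eqref{class}, without passing through the $L^{2(p-1)}$ norm or any scattering criterion from the literature.

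\begin{theorem}\label{main}
Let $3<p<5$ and $\kappa>\frac{5-p}{p-1}$. Let $u$ be the solution to (CP1) with radial data satisfying $E_\kappa<\infty$. Then there are pairs $(u_0^\pm,u_1^\pm)\in(\dot H^1\cap\dot H^{s_p})\times(L^2\cap\dot H^{s_p-1})$ such that, for every $s\in[s_p,1]$, the pair $(u(\cdot,t),u_t(\cdot,t))$ is bounded in $\dot H^s\times\dot H^{s-1}$ for $t\in\Rm$ and
\[
 \lim_{t\to\pm\infty}\left\|(u(\cdot,t),u_t(\cdot,t))-\SL(t)(u_0^\pm,u_1^\pm)\right\|_{\dot H^s\times\dot H^{s-1}(\Rm^3)}=0,
\]
where $\SL(t)$ denotes the free wave group.
\end{theorem}

\begin{remark}
For $3<p<5$ we have $\frac{5-p}{p-1}<\frac{3(5-p)}{p+3}$, so Theorem \ref{main} contains the main theorem of \cite{shen18}. The larger range could also be deduced from \cite{dodson}; our contribution is the proof.
\end{remark}

\begin{remark}
The number $\frac{5-p}{p-1}$ cannot be lowered. The data $u_0=(1+|x|^2)^{-1/(p-1)}$, $u_1=0$ have $E_\kappa<\infty$ for every $\kappa<\frac{5-p}{p-1}$. But $u_0\notin L^{3(p-1)/2}$, so $u_0\notin\dot H^{s_p}$ by the Sobolev embedding. A similar example appears in \cite{shendist}.
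\end{remark}

\begin{remark}
Several ingredients are known. The map $\T$ below is the radial case of the Lax--Phillips translation representation \cite{lp}. The flux identity behind \eqref{two}, and the construction of the free wave by integration along characteristic lines, are in \cite{shendist}. Estimate \eqref{morawetz} is Shen's weighted Morawetz estimate from Section 3 of \cite{sheninward}, of which we give a direct proof. The use of a weighted multiple of $\partial_t+\partial_r$ to control $ru$ on outgoing cones comes from the method of Dafermos and Rodnianski \cite{dr}, which Yang \cite{yang} applied to (CP1). What we add is the observation that, through the splitting \eqref{split}, these estimates make the profile of $u$ converge in a weighted $L^2$ space. This gives all the Sobolev norms at once.
\end{remark}

\paragraph{Notations} The following conventions are in force throughout.
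\begin{itemize}
 \item A radial function on $\Rm^3$ is regarded as an \emph{even} function of $r\in\Rm$.
 \item $L^2_\kappa$ is the space of functions on $\Rm$ with $\|h\|_{L^2_\kappa}^2=\int_\Rm(1+|y|)^\kappa|h(y)|^2dy<\infty$.
 \item Constants implied by $\lesssim$ depend only on $p$, $\kappa$ and $s$.
 \item We assume $0<\kappa<1$. This loses nothing, because $E_\kappa$ increases with $\kappa$ and $\frac{5-p}{p-1}<1$. By time reversal we only consider $t\ge0$.
\end{itemize}

\section{Motivation}

A radial free wave is a single function of one variable which moves at unit speed. To make this precise, for a radial pair $(v_0,v_1)\in\dot H^1\times L^2$ we set
\[
 \T(v_0,v_1)=\partial_r(rv_0)+rv_1,\qquad r\in\Rm.
\]
The Fourier transform of a radial function in $\Rm^3$ is $\hat v(\rho)=\frac{4\pi}{\rho}\int_0^\infty rv(r)\sin(r\rho)\,dr$. Hence the one-dimensional Fourier transform of $\T(v_0,v_1)$ is $\frac1{2\pi}\left(\rho^2\hat v_0-i\rho\hat v_1\right)$. The first term is even, the second is odd, and the free evolution multiplies their sum by $e^{it\rho}$. By Plancherel's theorem, $\T$ is thus a bijection from the radial pairs in $\dot H^1\times L^2$ onto $L^2(\Rm)$, and $h=\T(v_0,v_1)$ satisfies
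\begin{equation}\label{dictionary}
 \|(v_0,v_1)\|_{\dot H^s\times\dot H^{s-1}(\Rm^3)}^2=2\pi\|h\|_{\dot H^{s-1}(\Rm)}^2,\qquad \T\,\SL(t)(v_0,v_1)=h(\cdot+t).
\end{equation}
Let $s\in[s_p,1]$ and $\frac1q=\frac32-s$, so that $1<q\le2$. The Sobolev and H\"older inequalities on $\Rm$ give
\begin{equation}\label{embedding}
 \|h\|_{\dot H^{s-1}}\lesssim\|h\|_{L^q}\le\big\|(1+|y|)^{-\kappa/2}\big\|_{L^{1/(1-s)}}\|h\|_{L^2_\kappa}\lesssim\|h\|_{L^2_\kappa},
\end{equation}
since $\kappa>\frac{5-p}{p-1}=2(1-s_p)\ge2(1-s)$. So one weighted $L^2$ norm controls every norm in Theorem \ref{main}.

For the solution $u$ we now define
\[
 w=ru,\qquad \phi=w_t+w_r=\T(u,u_t),\qquad f=r|u|^{p-1}u .
\]
By \eqref{class} we have $\phi\in C(\Rm;L^2(\Rm))$. Thus $w(r,t)=\frac12\int_{-r}^r\phi(\rho,t)\,d\rho$ is continuous, vanishes at $r=0$, and belongs to $H^1_{\rm loc}(\Rm^2)$. We call $g(\cdot,t)=\T\,\SL(-t)(u(\cdot,t),u_t(\cdot,t))$ the \emph{profile} of $u$. By \eqref{dictionary}, Duhamel's formula becomes
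\begin{equation}\label{duhamel}
 g(y,t)=\phi(y-t,t)=\phi(y,0)-\int_0^tf(y-t',t')\,dt'.
\end{equation}
We want $g(\cdot,t)$ to converge in $L^2_\kappa$, so our goal is the estimate
\begin{equation}\label{goal}
 F\in L^2_\kappa,\qquad\hbox{where}\quad F(y)=\int_0^\infty|f(y-t,t)|\,dt.
\end{equation}
It will follow from the Cauchy--Schwarz inequality and the splitting
\begin{equation}\label{split}
 |f|^2=\left(|r||u|^{p-1}\right)\cdot\left(|r||u|^{p+1}\right).
\end{equation}
The second factor is the Morawetz density. In Section 3 we bound its space-time integral with the weight $(1+t+|r|)^\kappa$. In Section 4 we use a boundary term of the same calculation to bound the first factor by an integrable function of $r$ alone.

\section{A Weighted Morawetz Estimate}

In the region $r>0$ we write the potential energy density as
\[
 G=\frac{r^2|u|^{p+1}}{p+1}=\frac{|w|^{p+1}}{(p+1)r^{p-1}}.
\]

\paragraph{The initial data} We have $|\partial_r(ru_0)|^2=r^2|u_0'|^2+(ru_0^2)'$. Also $Ru_0(R)^2\le\int_R^\infty r^2|u_0'|^2dr$, since $u_0(R)=-\int_R^\infty u_0'\,dr$. An integration by parts therefore gives
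\[
 \int_0^R(1+r)^\kappa(ru_0^2)'\,dr\le(1+R)^\kappa Ru_0(R)^2\le\int_R^\infty(1+r)^\kappa r^2|u_0'|^2dr .
\]
Letting $R\to\infty$, we obtain
\begin{equation}\label{data}
 \int_0^\infty(1+r)^\kappa\left(w_r^2+w_t^2+G\right)(r,0)\,dr\le\frac{E_\kappa}{2\pi}.
\end{equation}
As $w_r$ is even and $w_t$ is odd, this also shows that $\phi(\cdot,0)\in L^2_\kappa$.

\begin{proposition}\label{multiplier}
If $u$ is a radial solution to (CP1) with $E_\kappa<\infty$, then
\begin{align}
 \int_0^\infty\!\!\int_0^\infty(1+t+r)^\kappa\, r|u|^{p+1}\,dr\,dt&\lesssim E_\kappa;\label{morawetz}\\
 \int_{\max\{0,-\tau\}}^\infty(1+r)^\kappa|\phi(r,r+\tau)|^2\,dr&\lesssim E_\kappa\quad\hbox{for almost every }\tau\in\Rm.\label{flux}
\end{align}
\end{proposition}

\begin{proof}
Let $L=\partial_t+\partial_r$ and $\Lb=\partial_t-\partial_r$. These are the derivatives along the outgoing lines $t-r=\hbox{const}$ and the incoming lines $t+r=\hbox{const}$. We have $Lw=\phi$, and $\Lb\phi=-f$ by \eqref{duhamel}. Thus for $r,t>0$
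\begin{equation}\label{two}
 \Lb\left(\tfrac12\phi^2\right)=-f\phi,\qquad LG=f\phi-(p-1)\frac Gr .
\end{equation}
The weight $a=(1+t+r)^\kappa$ satisfies $\Lb a=0$ and $La=2\kappa a/(1+t+r)\le2a/r$. Multiplying the two identities by $a$ and adding, we get
\begin{equation}\label{key}
 \Lb\left(\tfrac12a\phi^2\right)+L(aG)+(p-3)\frac{aG}r\le0 .
\end{equation}
We integrate \eqref{key} over the polygon
\[
 D=\{(r,t):\ r>0,\ t>0,\ t-r<\tau,\ t+r<N\},\qquad N>|\tau|.
\]
\begin{itemize}
 \item The first term is integrated along the incoming lines $t+r=y$. Such a line enters $D$ at $t=0$. It leaves either through the side $t=r+\tau$, on which $dy=2\,dr$, or through the axis $r=0$. The contribution of the axis is nonnegative and we drop it.
 \item The second term is integrated along the outgoing lines. Such a line enters $D$ either at $t=0$ or through the axis, where $G=0$. It leaves through the side $t+r=N$. The contribution of this side is nonnegative and we drop it.
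\end{itemize}
What remains is
\[
 \int_{\max\{0,-\tau\}}^{(N-\tau)/2}(a\phi^2)(r,r+\tau)\,dr+(p-3)\iint_D\frac{aG}r\,dr\,dt
 \le\int_0^\infty(1+r)^\kappa\left(\tfrac12\phi^2+G\right)(r,0)\,dr .
\]
The right side is at most $E_\kappa/2\pi$ by \eqref{data}. Letting $N\to\infty$ gives \eqref{flux}, and then letting $\tau\to+\infty$ gives \eqref{morawetz}.

Finally we check that the regularity \eqref{class} is enough for this calculation. For $0\le t\le N$, both $\phi$ and $u$ are bounded in $L^2(dr)$, the latter by Hardy's inequality in $\Rm^3$, and $f\in L^1_tL^2_r$. Hence $f\phi$ and $G/r=fu/(p+1)$ are integrable over $D$, and so along almost every line of either family. The function $\phi$ is absolutely continuous along almost every incoming line by \eqref{duhamel}. The continuous $H^1_{\rm loc}$ function $w$ is absolutely continuous along almost every outgoing line, with derivative $\phi$. So each identity in \eqref{two} holds along almost every line of its own family, with an integrable right side. In particular $G$ has a limit at the axis along almost every outgoing line which starts there. This limit is zero, because $G/r$ is integrable along the line.
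\end{proof}

\section{A Point-wise Estimate}

Since $\phi$ is the derivative of $w$ along outgoing lines, \eqref{flux} controls $w$ itself.

\begin{lemma}\label{pointwise}
If $u$ is a radial solution to (CP1) with $E_\kappa<\infty$, then for all $t\ge0$ and $r\ne0$
\[
 |u(r,t)|^2\lesssim E_\kappa\,|r|^{-1}(1+|r|)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
For $r\ge0$ let $W(r)=w(r,\max\{r+\tau,0\})$. This is $w$ along a path which starts on the axis, follows $t=0$ as long as $r<-\tau$, and then follows the line $t=r+\tau$. For almost every $\tau$ the function $W$ is locally absolutely continuous, with $W(0)=0$. Its derivative is $w_r(r,0)$ on the first part of the path and $\phi(r,r+\tau)$ on the second. By the Cauchy--Schwarz inequality, \eqref{data}, \eqref{flux} and $\kappa<1$,
\[
 |W(r)|^2\le\int_0^r(1+\rho)^\kappa|W'(\rho)|^2d\rho\cdot\int_0^r(1+\rho)^{-\kappa}d\rho\lesssim E_\kappa\,r(1+r)^{-\kappa}.
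\]
This is the claim on almost every outgoing line in the quadrant $r,t>0$. It extends to all $t\ge 0$ and $r\neq0$, because $u=w/r$ is continuous there and even in $r$.
\end{proof}

\section{Completion of the Proof}

Lemma \ref{pointwise} bounds the first factor in \eqref{split}:
\[
 |r||u(r,t)|^{p-1}\lesssim E_\kappa^{\frac{p-1}2}V(r),\qquad V(r)=|r|^{-\frac{p-3}2}(1+|r|)^{-\frac{\kappa(p-1)}2}.
\]
The function $V$ is integrable near zero because $p<5$, and near infinity because $\kappa>\frac{5-p}{p-1}$. The Cauchy--Schwarz inequality along the line $r=y-t$ now gives
\[
 F(y)^2\lesssim E_\kappa^{\frac{p-1}2}\|V\|_{L^1(\Rm)}\int_0^\infty|y-t|\,|u(y-t,t)|^{p+1}dt .
\]
We multiply by $(1+|y|)^\kappa$, integrate in $y$, and substitute $y=r+t$. Since $|y|\le t+|r|$ and $u$ is even in $r$, estimate \eqref{morawetz} yields
\[
 \|F\|_{L^2_\kappa}^2\lesssim E_\kappa^{\frac{p-1}2}\int_0^\infty\!\!\int_\Rm(1+t+|r|)^\kappa|r||u|^{p+1}\,dr\,dt\lesssim E_\kappa^{\frac{p+1}2}.
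\]
This proves \eqref{goal}.

\paragraph{Convergence of the profile} By \eqref{duhamel}, for all $t\ge0$ the function $|g(\cdot,t)|$ is dominated by $|\phi(\cdot,0)|+F\in L^2_\kappa$. By \eqref{dictionary} and \eqref{embedding}, the solution is therefore bounded in $\dot H^s\times\dot H^{s-1}$ for every $s\in[s_p,1]$. Moreover $g(y,t)$ has a limit $g^+(y)$ as $t\to+\infty$ wherever $F(y)<\infty$. By dominated convergence, $g(\cdot,t)\to g^+$ in $L^2_\kappa$.

Set $(u_0^+,u_1^+)=\T^{-1}g^+$. Using \eqref{dictionary} and \eqref{embedding} again, we see that for every $s\in[s_p,1]$ this pair lies in $\dot H^s\times\dot H^{s-1}$, and that
\begin{align*}
 \left\|(u(\cdot,t),u_t(\cdot,t))-\SL(t)(u_0^+,u_1^+)\right\|_{\dot H^s\times\dot H^{s-1}}
 &=\sqrt{2\pi}\,\|g(\cdot,t)-g^+\|_{\dot H^{s-1}(\Rm)}\\
 &\lesssim\|g(\cdot,t)-g^+\|_{L^2_\kappa}\longrightarrow0 .
\end{align*}
Theorem \ref{main} is proved. \qed

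\begin{remark}
Sections 3 and 4 hold for every $\kappa\in(0,1)$. Multiply the first factor in \eqref{split} by $(1+|r|)^{-\kappa}$ and the second by $(1+|r|)^{\kappa}$. The argument above then gives $F\in L^2(\Rm)$ as soon as $(1+|r|)^{-\kappa}V(r)$ is integrable, that is, for $\kappa>\frac{5-p}{p+1}$. For $3<p<5$ this also recovers the theorem of \cite{shendist} on scattering in $\dot H^1\times L^2$.
\end{remark}

\end{document}
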